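\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[Lem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\mathfrak m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title{A Short Proof of the Multiple Commutator Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiple commutator formulas of Hazrat and Zhang
for $\GL_n$, $n\ge 3$, over a quasi-finite algebra, with an arbitrary
arrangement of brackets. A change of rings reduces them to a statement in
which no ideal occurs: a $2\times 2$ block that is polynomially homotopic to
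the identity commutes with every invertible matrix modulo $E_n$. No relative
conjugation calculus is needed. The standard and generalized commutator
formulas are not assumed, and come out as special cases.
\end{abstract}

\maketitle

\section*{Introduction}

A two-sided ideal $I$ of a ring $A$ determines two subgroups of $\GL_n(A)$,
the principal congruence subgroup $\GL_n(A,I)$ and the relative elementary
subgroup $E_n(A,I)$ (see~\S\ref{groups}). They are usually different, but
commutator subgroups often fail to tell them apart. For $n\ge3$ and $A$ finite
as a module over its center, the basic instance is the {\it standard commutator
formula}
\[
\big[E_n(A,I),\GL_n(A)\big]=E_n(A,I)=\big[E_n(A),\GL_n(A,I)\big],
\]
due to Suslin \cite{Sus}, Borevich and Vavilov \cite{BV}, and Vaserstein
\cite{Vas}. Its version for two ideals is the {\it generalized commutator
formula}
\[
\big[E_n(A,I),\GL_n(A,J)\big]=\big[E_n(A,I),E_n(A,J)\big],
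\]
found by Bass \cite{Bass64} in the stable range, and proved for $n\geq 3$ by
Vavilov and Stepanov \cite{VS} over commutative rings and by Hazrat and Zhang
\cite{HZ1} over module finite rings. The problem of extending it to any number
of ideals, raised in \cite{VS}, was solved in \cite{HZ2}.

\begin{The}[Hazrat--Zhang]\label{HZ}
Let $A$ be a quasi-finite algebra, $n\ge3$, and $I_0,\dots,I_m$ two-sided
ideals of $A$. Then
\[
\big[E_n(A,I_0),\GL_n(A,I_1),\dots,\GL_n(A,I_m)\big]
=\big[E_n(A,I_0),E_n(A,I_1),\dots,E_n(A,I_m)\big].
\]
More generally, suppose that $G_0,\dots,G_m$ are groups with
$E_n(A,I_i)\subseteq G_i\subseteq\GL_n(A,I_i)$, and that $G_j=E_n(A,I_j)$ for
at least one $j$. Then, for every arrangement of brackets,
\[
\big\llbracket G_0,\dots,G_m\big\rrbracket
=\big\llbracket E_n(A,I_0),\dots,E_n(A,I_m)\big\rrbracket .
\]
\end{The}

The proof in \cite{HZ2} (see also the survey \cite{HVZ}) carries three ideals
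through a localization argument. It rests on the generalized commutator
formula, on explicit generators for $[E_n(A,I),E_n(A,J)]$, on the relative
conjugation calculus of \cite{HZ1}, and on a further calculus for triple
commutators with denominators. Stepanov \cite{Step} later avoided such
calculations by constructing generic elements and localizing in a universal
ring, but his method requires the ground ring to be commutative. Vavilov and
Zhang \cite{VZ1} gave an elementary treatment, over arbitrary rings and for
$n\ge4$, of the multiple commutators in which {\it all} the factors are
elementary. This does not cover congruence subgroups, and in
\cite[Problem~3]{VZ2} they proposed to reconsider the localization proofs.

Here we prove Theorem~\ref{HZ} in full, by removing the ideals before
localizing. There are three steps.
\begin{itemize}
\item[(1)] A $2\times2$ block homotopic to the identity commutes with all of
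$\GL_n$ modulo $E_n$ (Proposition~\ref{absolute}). This is the only step that
uses localization.
\item[(2)] The same statement, read over a suitable subring of $A^4$, is a
statement about two ideals of $A$ (Proposition~\ref{relative}).
\item[(3)] The group $[E_n(A,I),E_n(A,J)]$ is built from conjugates of such
blocks. This gives a triple commutator formula (Theorem~\ref{triple}), and one
induction then handles all arrangements of brackets (Theorem~\ref{multiple}).
\end{itemize}
The only result on linear groups that we quote is Gaussian elimination over a
semilocal ring. Even the normality of $E_n(A)$ is not used.

Each tool has a history. Step (1) is a variant, for noncommutative rings, of
the homotopy and commutativity principle of Rao and Sharma
\cite[Theorem~2.19]{RS}, which concerns $\SL_n$ over commutative rings. We
prove it by Quillen--Suslin patching \cite{Sus}, treating denominators and zero
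divisors as Bak does in \cite{Bak}. Step (2) applies Stein's doubling of a ring
\cite{Stein} along two ideals at once. The computation in it is a form of the
relative splitting principle of Apte and Stepanov \cite{AS}, which is also
central in \cite{Step}. It was already used in \cite{HZ2} that the generators
of $[E_n(A,I),E_n(A,J)]$ are conjugates of blocks, and that a block commutes
with the diagonal factor of a local decomposition. The expression of a multiple
commutator as a double one, which we obtain along the way, is
\cite[Theorem~5A]{HVZ}. What is new, as far as we know, is the reduction of
Theorem~\ref{HZ} to step~(1).

\section{Preliminaries}

Throughout, $n\ge3$, rings have an identity, ideals are two-sided, and $R$ is a
commutative ring. The {\it symmetrized product} of two ideals is
$I\circ J=IJ+JI$.

\subsection{}\label{comm}
In a group we put ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
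\[
[x,yz]=[x,y]\cdot{}^y[x,z],\qquad
[xy,z]={}^x[y,z]\cdot[x,z],\qquad
[x^{-1},z]={}^{x^{-1}}[x,z]^{-1}.
\]
The last two identities show that if a subgroup $H$ normalizes a subgroup $N$,
then for any element $g$
\begin{equation}\label{subgroup}
\{x\in H\mid [x,g]\in N\}\quad\text{is a subgroup of }H.
\end{equation}
The multiple commutator $[H_0,\dots,H_m]$ of subgroups is left-normed, while
$\llbracket H_0,\dots,H_m\rrbracket$ denotes one with an arbitrary but fixed
arrangement of brackets.

\subsection{}\label{groups}
Let $I$ be an ideal of a ring $A$. The group $\GL_n(A,I)$ is the kernel of
$\GL_n(A)\to\GL_n(A/I)$. The elementary matrices $e_{pq}(a)$ with $p\ne q$ and
$a\in I$ generate the group $E_n(I)$, whose normal closure in $E_n(A)$ is
$E_n(A,I)$. They are additive in $a$, and for distinct $p,q,r$ they satisfy
\begin{equation}\label{steinberg}
e_{pq}(ab)=[e_{pr}(a),e_{rq}(b)].
\end{equation}

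\begin{Lem}\label{level}
For any ideals $I,J$ of a ring $A$,
\[
E_n(A,I\circ J)\subseteq\big[E_n(A,I),E_n(A,J)\big]
\subseteq\big[\GL_n(A,I),\GL_n(A,J)\big]\subseteq\GL_n(A,I\circ J).
\]
In particular, $[E_n(A,I),E_n(A)]=E_n(A,I)$.
\end{Lem}

\begin{proof}
The second group is normal in $E_n(A)$, and by \eqref{steinberg} it contains
$e_{pq}(ab)$ and $e_{pq}(ba)$ for $a\in I$, $b\in J$. This gives the first
inclusion. If $x\in M_n(I)$ and $y\in M_n(J)$, then $1+x$ and $1+y$ commute
modulo $I\circ J$. This gives the last one.
\end{proof}

\subsection{}\label{blocks}
For $i\ne j$, an {\it $\{i,j\}$-block} is an element of $\GL_n(A)$ that agrees
with the identity matrix outside the positions $(i,i)$, $(i,j)$, $(j,i)$,
$(j,j)$. The $\{i,j\}$-blocks form a copy of $\GL_2(A)$. A {\it block} is an
$\{i,j\}$-block for some pair $\{i,j\}$. With respect to such a pair we call
$e_{pq}(a)$ {\it inner} if $\{p,q\}=\{i,j\}$, and {\it outer} otherwise. By
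\eqref{steinberg}, the outer matrices generate $E_n(A)$.

\begin{Lem}\label{block}
Let $f$ be an $\{i,j\}$-block, and write $f=1+x$ and $f^{-1}=1+y$. If
$e_{pq}(a)$ is outer, then
\[
[f,e_{pq}(a)]=
\begin{cases}
e_{iq}(x_{ip}a)\,e_{jq}(x_{jp}a)&\text{if }p\in\{i,j\},\\
e_{pi}(ay_{qi})\,e_{pj}(ay_{qj})&\text{if }q\in\{i,j\},\\
1&\text{otherwise.}
\end{cases}
\]
In particular, blocks normalize $E_n(A)$.
\end{Lem}

\begin{proof}
We have ${}^fe_{pq}(a)=1+vaw$, where $v$ is the $p$-th column of $f$ and $w$ is
the $q$-th row of $f^{-1}$. Here $v$ is the $p$-th standard column unless
$p\in\{i,j\}$, and $w$ is the $q$-th standard row unless $q\in\{i,j\}$. Now
multiply by $e_{pq}(-a)$.
\end{proof}

We need only the following weak form of the classical Stein--Tits--Vaserstein
lemma on generators of $E_n(A,I)$.

\begin{Lem}\label{generation}
The subgroup $F$ generated by the blocks lying in $E_n(A)\cap\GL_n(A,I)$ is
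normal in $E_n(A)$ and contains $E_n(A,I)$.
\end{Lem}

\begin{proof}
Clearly $E_n(I)\subseteq F$, so it suffices to prove normality. Let $f$ be an
$\{i,j\}$-block in $E_n(A)\cap\GL_n(A,I)$, and $e$ an elementary matrix. If $e$
is inner, then ${}^ef$ is again such a block. If $e$ is outer, then
${}^ef=[f,e]^{-1}f\in E_n(I)f\subseteq F$ by Lemma~\ref{block}.
\end{proof}

\subsection{}\label{quasi}
An $R$-algebra is {\it module finite} if it is a finitely generated $R$-module,
and {\it quasi-finite} if it is a directed union of module finite subalgebras.

Let $B$ be a subalgebra of a quasi-finite $R$-algebra $A$. Then any finite set
$X\subseteq B$ lies in a subring $B_0\subseteq B$ that is module finite over a
Noetherian subring $R_0\subseteq R$. Indeed, choose finitely many elements
$a_i\in A$, including $1$ and the elements of $X$, whose $R$-span is a
subalgebra. Write $a_ia_j=\sum_kc_{ijk}a_k$ with $c_{ijk}\in R$, let $R_0$ be
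the subring generated by the $c_{ijk}$, and put $B_0=B\cap\sum_iR_0a_i$.

\subsection{}\label{local}
Let $B$ be module finite over a Noetherian ring $R$. For $s\in R$, let
$\theta\colon B\to B_s$ be the localization at the powers of $s$. We use two
standard facts.

\smallskip
(L1) {\it There is an $l$ such that $\theta$ is injective on $s^lB$, and hence
on $\GL_n(B,s^lB)$.} Indeed, $\ker\theta$ is a finitely generated $R$-module,
so some $s^l$ annihilates it. If $\theta(s^lb)=0$, then $\theta(b)=0$, and so
$s^lb=0$.

\smallskip
(L2) {\it Let $g\in\GL_n(B)$, let $\gm$ be a maximal ideal of $R$, and let
$1\le r\le n$. For some $s\in R\setminus\gm$ one has $\theta(g)=\ep d$, where
$\ep\in E_n(B_s)$ and $d$ differs from the identity matrix at most in the
position $(r,r)$.} Indeed, the ring $B_\gm$ is semilocal
\cite[III, (2.5), (2.11)]{Bass68}, and over a semilocal ring every invertible
matrix has a decomposition of this shape \cite[Theorem~4.2.5]{HO}. It involves
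finitely many elements and equations, so it holds already over some $B_s$.

\section{Commutator subgroups}

In this section we compute commutators of blocks with arbitrary invertible
matrices. The first lemma contains all the work with denominators that the
paper requires.

\begin{Lem}\label{small}
Let $B$ be module finite over a Noetherian ring $R$, let $g\in\GL_n(B)$, and
fix a pair $\{i,j\}$. For each maximal ideal $\gm$ of $R$ there is an element
$u\in R\setminus\gm$ such that $[f,g]\in E_n(B)$ for every $\{i,j\}$-block
$f\in\GL_n(B,uB)$.
\end{Lem}

\begin{proof}
Apply (L2) with $r\notin\{i,j\}$. We get $\theta(g)=\tau_1\cdots\tau_wd$, where
the $\tau_\nu$ are outer elementary matrices over $B_s$ and $d$ commutes with
all $\{i,j\}$-blocks. Let $s^c$ be a common denominator of the entries of the
$\tau_\nu$, and put $U_k=\theta\big(E_n(s^kB)\big)$. Then
\begin{equation}\label{conj}
{}^{\tau_\nu}U_{2k}\subseteq U_{k-c}\qquad\text{for all }k\ge c.
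\end{equation}
To see this, regard $\tau_\nu$ as a block for its own pair of indices. By
\eqref{steinberg}, $U_{2k}$ is contained in the group generated by those
matrices $\theta(e_{pq}(s^kb))$, $b\in B$, which are outer for that pair. By
Lemma~\ref{block}, $\tau_\nu$ conjugates each of them into $U_{k-c}$.

Take $l$ as in (L1). Applying \eqref{conj} repeatedly, we find $k\ge l$ such
that ${}^{\tau_1\cdots\tau_{\nu-1}}U_k\subseteq U_l$ for all $\nu$. Put
$u=s^{k+c}$, and let $f\in\GL_n(B,uB)$ be an $\{i,j\}$-block.
Lemma~\ref{block} gives $[\theta(f),\tau_\nu]\in U_k$, whence
\[
\theta\big([f,g]\big)=[\theta(f),\tau_1\cdots\tau_w]
=\prod_{\nu=1}^w{}^{\tau_1\cdots\tau_{\nu-1}}[\theta(f),\tau_\nu]\in U_l.
\]
Both $[f,g]$ and $E_n(s^lB)$ lie in $\GL_n(B,s^lB)$, on which $\theta$ is
injective. Therefore $[f,g]\in E_n(s^lB)$.
\end{proof}

\begin{defn}
Let $L$ be an ideal of a ring $A$, and $t$ a central indeterminate. A block $f$
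over $A$ is {\it $L$-contractible} if there is a block
$h(t)\in\GL_n(A[t],L[t])$ with $h(0)=1$ and $h(1)=f$. When $L=A$ we simply say
that $f$ is {\it contractible}.
\end{defn}

\begin{Prop}\label{absolute}
Let $B$ be a subalgebra of a quasi-finite $R$-algebra. If $f$ is a contractible
block over $B$ and $g\in\GL_n(B)$, then $[f,g]\in E_n(B)$.
\end{Prop}

\begin{proof}
Let $h(t)$ be an $\{i,j\}$-block with $h(0)=1$ and $h(1)=f$. The matrices
$g^{\pm1}$ and $h(t)^{\pm1}$ involve finitely many elements of $B$, so by
\S\ref{quasi} we may assume that $R$ is Noetherian and $B$ is module finite.
Blocks normalize $E_n(B)$, so by \eqref{subgroup} the $\{i,j\}$-blocks $x$ with
$[x,g]\in E_n(B)$ form a group $\Omega$.

The elements $u$ supplied by Lemma~\ref{small} generate the unit ideal of $R$.
Hence there are $0=c_0,c_1,\dots,c_v=1$ in $R$ such that each difference
$c_\nu-c_{\nu-1}$ is a multiple of one of these elements, say $u_\nu$. The
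block $h(c_\nu)h(c_{\nu-1})^{-1}$ lies in $\GL_n(B,u_\nu B)$, and therefore in
$\Omega$. Multiplying these blocks, we get $f=h(c_v)h(c_0)^{-1}\in\Omega$.
\end{proof}

The ideals are now put back by a change of rings.

\begin{Prop}\label{relative}
Let $L$ and $K$ be ideals of a quasi-finite $R$-algebra $A$. If $f$ is an
$L$-contractible block and $g\in\GL_n(A,K)$, then
\[
[f,g]\in\big[E_n(A,L),E_n(A,K)\big].
\]
\end{Prop}

\begin{proof}
Denote the group on the right by $N$. Embed $A$ diagonally in the quasi-finite
algebra $A^4$. The central idempotents $\xi=(0,1,0,1)$ and $\eta=(0,0,1,1)$
define a subalgebra
\[
B=A+L\xi+K\eta+(L\circ K)\xi\eta\subseteq A^4 .
\]
We write matrices over $B$ as quadruples of matrices over $A$. Let $h(t)$ be an
$L$-contraction of $f$. The quadruple $(1,h,1,h)=1+(h-1)\xi$ and its inverse
have entries in $B[t]$, so $(1,f,1,f)$ is a contractible block over $B$.
Likewise $(1,1,g,g)=1+(g-1)\eta$ belongs to $\GL_n(B)$. By
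Proposition~\ref{absolute}, their commutator is elementary:
\begin{equation}\label{quadruple}
\big(1,1,1,[f,g]\big)\in E_n(B).
\end{equation}

Consider the four groups
\begin{align*}
W&=\{(1,1,1,z)\mid z\in N\},&X&=\{(1,x,1,x)\mid x\in E_n(A,L)\},\\
Y&=\{(1,1,y,y)\mid y\in E_n(A,K)\},&D&=\{(e,e,e,e)\mid e\in E_n(A)\}.
\end{align*}
Each of them normalizes $W$, the group $D$ normalizes $X$ and $Y$, and
$[X,Y]\subseteq W$. Thus $WXYD$ is a group. It contains every elementary matrix
over $B$: the four summands of $B$ give elementary matrices in $D$, $X$, $Y$
and $W$ respectively, the last by Lemma~\ref{level}. So \eqref{quadruple}
yields
\[
\big(1,1,1,[f,g]\big)=(e,\ xe,\ ye,\ zxye)
\]
with $e,x,y,z$ as above. The first three coordinates force $e=x=y=1$, and then
$[f,g]=z\in N$.
\end{proof}

\section{Main result}

We begin with three ideals.

\begin{The}\label{triple}
For any ideals $I,J,K$ of a quasi-finite $R$-algebra $A$,
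\[
\Big[\big[E_n(A,I),E_n(A,J)\big],\GL_n(A,K)\Big]
=\big[E_n(A,I\circ J),E_n(A,K)\big].
\]
\end{The}

\begin{proof}
Put $L=I\circ J$ and $N=[E_n(A,L),E_n(A,K)]$. The left-hand side contains $N$
by Lemma~\ref{level}. For the converse we must show that
$[E_n(A,I),E_n(A,J)]$ is contained in
\[
Z=\{x\in E_n(A)\mid [x,g]\in N\text{ for all }g\in\GL_n(A,K)\}.
\]
Since $E_n(A)$ normalizes $N$ and $\GL_n(A,K)$, the set $Z$ is a subgroup by
\eqref{subgroup}, and it is normal in $E_n(A)$. By Proposition~\ref{relative},
$Z$ contains every $L$-contractible block that lies in $E_n(A)$. In particular
$E_n(L)\subseteq Z$, because $e_{pq}(ta)$ is an $L$-contraction of $e_{pq}(a)$
for $a\in L$.

Let $f$ be an $\{i,j\}$-block in $E_n(A)\cap\GL_n(A,I)$, and let $b\in J$. We
claim that $[f,e_{pq}(b)]\in Z$ for all $p\ne q$. If $e_{pq}(b)$ is outer, this
commutator lies in $E_n(L)$ by Lemma~\ref{block}. If it is inner, then
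\[
h(t)=[f,e_{pq}(tb)]
\]
is an $\{i,j\}$-block with $h(0)=1$, and it lies in $\GL_n(A[t],L[t])$ by
Lemma~\ref{level}. So $[f,e_{pq}(b)]$ is an $L$-contractible block in $E_n(A)$,
and the claim follows.

Thus, in the quotient $E_n(A)/Z$, the image of $E_n(J)$ centralizes the image
of the group $F$ of Lemma~\ref{generation}. As $F$ is normal, so is the
centralizer of its image, which therefore contains the image of $E_n(A,J)$.
Since $E_n(A,I)\subseteq F$, we conclude that
$[E_n(A,I),E_n(A,J)]\subseteq Z$.
\end{proof}

Taking $J=A$ and using Lemma~\ref{level}, we recover the generalized commutator
formula. The standard commutator formula is the further specialization $K=A$ or
$I=A$.

\begin{Cor}\label{double}
For any ideals $I,K$ of a quasi-finite $R$-algebra $A$,
\[
\big[E_n(A,I),\GL_n(A,K)\big]=\big[E_n(A,I),E_n(A,K)\big].
\]
\end{Cor}

It remains to pass to longer commutators. Let $G_0,\dots,G_m$ be groups with
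\[
E_n(A,I_i)\subseteq G_i\subseteq\GL_n(A,I_i).
\]
We attach a {\it level} to each commutator expression in the $G_i$. The level
of $G_i$ is $I_i$, and if $C'$ and $C''$ have levels $I'$ and $I''$, then
$[C',C'']$ has level $I'\circ I''$. The level depends only on the ideals and
the brackets. By Lemma~\ref{level} and induction, an expression $C$ of level
$\mathcal I$ satisfies
\begin{equation}\label{sandwich}
E_n(A,\mathcal I)\subseteq C\subseteq\GL_n(A,\mathcal I).
\end{equation}

\begin{The}\label{multiple}
Let $A$ be a quasi-finite $R$-algebra, let $m\ge1$, and let $G_0,\dots,G_m$ be
as above, with $G_j=E_n(A,I_j)$ for at least one $j$. Let $[C',C'']$ be the
outermost commutator of $\llbracket G_0,\dots,G_m\rrbracket$, and let $I'$ and
$I''$ be the levels of $C'$ and $C''$. Then
\[
\big\llbracket G_0,\dots,G_m\big\rrbracket
=\big[E_n(A,I'),E_n(A,I'')\big]
=\big\llbracket E_n(A,I_0),\dots,E_n(A,I_m)\big\rrbracket .
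\]
\end{The}

\begin{proof}
We prove the first equality by induction on $m$. Since $[C',C'']=[C'',C']$, we
may assume that $G_j$ occurs in $C'$. Then
\[
C'=\big[E_n(A,I),E_n(A,J)\big]\quad\text{for some ideals $I,J$ with }
I\circ J=I'.
\]
Indeed, if $C'$ is the single group $G_j$, take $I=I_j$ and $J=A$; otherwise
use the induction hypothesis. Now \eqref{sandwich} and Theorem~\ref{triple}
give
\[
\big[E_n(A,I'),E_n(A,I'')\big]\subseteq[C',C'']
\subseteq\big[C',\GL_n(A,I'')\big]=\big[E_n(A,I'),E_n(A,I'')\big].
\]
The second equality is the first one applied to the groups $G_i=E_n(A,I_i)$.
\end{proof}

This is the general assertion of Theorem~\ref{HZ}, the case $m=0$ being
trivial. Its first formula is the case of left-normed brackets with
$G_0=E_n(A,I_0)$ and $G_i=\GL_n(A,I_i)$ for $i\ge1$.

\begin{thebibliography}{99}

\bibitem{AS} H.~Apte, A.~Stepanov, {\it Local-global principle for congruence
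subgroups of Chevalley groups}, Cent. Eur. J. Math. {\bf 12} (2014), 801--812.

\bibitem{Bak} A.~Bak, {\it Nonabelian $K$-theory: the nilpotent class of $K_1$
and general stability}, $K$-Theory {\bf 4} (1991), 363--397.

\bibitem{Bass64} H.~Bass, {\it $K$-theory and stable algebra}, Publ. Math.
Inst. Hautes \'Etudes Sci. {\bf 22} (1964), 5--60.

\bibitem{Bass68} H.~Bass, {\it Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{BV} Z.~I.~Borevich, N.~A.~Vavilov, {\it The distribution of subgroups
in the general linear group over a commutative ring}, Proc. Steklov Inst. Math.
{\bf 165} (1985), 27--46.

\bibitem{HO} A.~J.~Hahn, O.~T.~O'Meara, {\it The classical groups and
$K$-theory}, Springer, Berlin, 1989.

\bibitem{HVZ} R.~Hazrat, N.~Vavilov, Z.~Zhang, {\it The commutators of
classical groups}, J. Math. Sci. {\bf 222} (2017), 466--515; arXiv:1510.07143.

\bibitem{HZ1} R.~Hazrat, Z.~Zhang, {\it Generalized commutator formulas},
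Comm. Algebra {\bf 39} (2011), 1441--1454.

\bibitem{HZ2} R.~Hazrat, Z.~Zhang, {\it Multiple commutator formulas},
Israel J. Math. {\bf 195} (2013), 481--505; arXiv:1107.3056.

\bibitem{RS} R.~A.~Rao, S.~Sharma, {\it Homotopy and commutativity principle},
J. Algebra {\bf 484} (2017), 23--46; arXiv:1703.08292.

\bibitem{Stein} M.~R.~Stein, {\it Relativizing functors on rings and algebraic
$K$-theory}, J. Algebra {\bf 19} (1971), 140--152.

\bibitem{Step} A.~Stepanov, {\it Structure of Chevalley groups over rings via
universal localization}, J. Algebra {\bf 450} (2016), 522--548;
arXiv:1303.6082.

\bibitem{Sus} A.~A.~Suslin, {\it On the structure of the special linear group
over polynomial rings}, Math. USSR Izv. {\bf 11} (1977), 221--238.

\bibitem{Vas} L.~N.~Vaserstein, {\it On the normal subgroups of $\GL_n$ over a
ring}, Lecture Notes in Math. {\bf 854}, Springer, 1981, 456--465.

\bibitem{VS} N.~A.~Vavilov, A.~V.~Stepanov, {\it Standard commutator formula},
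Vestnik St. Petersburg Univ. Math. {\bf 41} (2008), 5--8.

\bibitem{VZ1} N.~Vavilov, Z.~Zhang, {\it Multiple commutators of elementary
subgroups: end of the line}, Linear Algebra Appl. {\bf 599} (2020), 1--17;
arXiv:1910.14444.

\bibitem{VZ2} N.~Vavilov, Z.~Zhang, {\it Commutators of elementary subgroups:
curiouser and curiouser}, arXiv:2004.12870.

\end{thebibliography}

\end{document}
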